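\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\ortp}{\mathrm{ortp}}
\newcommand{\gS}{\mathcal{S}}
\newcommand{\pure}{\leq_{\mathrm{pure}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mclaim}[theorem]{Major Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

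\begin{document}

\begin{abstract}
Paolini and Shelah proved that an abstract elementary class of torsion-free abelian groups with pure embeddings can be unstable, and that nevertheless every $\kappa$-local (i.e., $\kappa$-tame) abstract elementary class of modules is almost stable. We give short, self-contained proofs of both theorems. For the first we use the torsion-free groups $G$ such that $2^\omega G=0$ or $G=2^\omega G\oplus 3^\omega G$. The earlier proofs of the second rest on a definability theorem for abstract elementary classes and on infinitary quantifier elimination for modules. We replace both by one computation: an Ehrenfeucht--Mostowski module indexed by $\Q$ has automorphisms $1+\nu$, with $\nu^2=0$, which rule out the order property.
\end{abstract}

\title[Short proofs on the stability of AECs of modules]{Short proofs on the stability of abstract elementary classes of modules}
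\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Abstract elementary classes (AECs) are Shelah's setting for classification theory beyond first-order logic \cite{Sh_book}, and classes of modules supply many of their natural examples. In the first-order case, modules are always stable, by the work of Baur \cite{baur} and Fisher \cite{fisher}. Mazari-Armida \cite[Question~2.12]{MA} asked whether this extends to AECs.

\begin{question}\label{question}
Must an AEC of $R$-modules, ordered by the pure submodule relation $\pure$, be stable? What if $R=\Z$?
\end{question}

Paolini and Shelah \cite{PS} settled the question with two theorems, and the purpose of this paper is to give simpler proofs of both. The first says that the answer is no.

\begin{theorem}[{\cite[Theorem~1.2]{PS}}]\label{counterexample_th}
For some class $\bK$ of torsion-free abelian groups, $(\bK,\pure)$ is an AEC with L\"owenheim--Skolem number $\aleph_0$ which is not $\lambda$-stable for any infinite $\lambda$.
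\end{theorem}

The example of \cite{PS} was simplified by Herden, Mazari-Armida and Walton \cite{HMW}, whose class is moreover tame and has joint embedding. We keep the mechanism of these two examples: above a base class, divisibility conditions force certain elements to exist and to be unique, and a further prime records a subset of $\lambda$ on those elements. Here the elements are just the components in a direct sum decomposition, which leaves very little to verify.

The second and main theorem says that, under locality, any single extension of a model realizes few types over it.

\begin{theorem}[{\cite[Theorem~1.3]{PS}}]\label{stability_th}
Let $\K$ be a $\kappa$-local AEC of $R$-modules, where $\kappa\geq\LS(\K)$. Put $\xi=\beth_{(2^\kappa)^+}$, and let $\mu$ be an infinite cardinal with $\mu=\mu^{<\xi}$.
\begin{enumerate}[(1)]
\item $\K$ is almost $\mu$-stable.
\item If $\K$ has amalgamation, then $\K$ is $\mu$-stable.
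\end{enumerate}
\end{theorem}

In \cite{PS} the conclusion is asserted for some $\xi>\kappa$ and all $\mu=\mu^{<\xi}+\sum_{\sigma<\xi}2^{2^\sigma}$. Such a $\mu$ satisfies $\mu=\mu^{<\xi}$, so Theorem~\ref{stability_th} is the full statement, with an explicit $\xi$.

The proof in \cite{PS} describes orbital types by infinitary formulas, using a theorem of Shelah and Villaveces \cite{ShV}, and then appeals to Shelah's analysis of infinitary formulas in modules \cite{Sh977}. Carnevale and Paolini \cite{CP} streamlined that proof and extended it to certain $\mu$-AECs, which we do not treat. For AECs their argument still depends on both \cite{ShV} and the quantifier elimination of \cite{Sh977}.

Our proof uses neither of these results, and no infinitary logic. Suppose that a module $E$ is the Skolem hull of indiscernibles $(\bar e_q:q\in\Q)$. Order embeddings of $\Q$ induce endomorphisms of $E$, and endomorphisms of a module can be added. In this way we obtain automorphisms
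\[
(\bar e_1,\bar e_2)\ \longmapsto\ (\bar e_1-\bar e_2+\bar e_3,\ \bar e_2)\ \longleftarrow\!\shortmid\ (\bar e_3,\bar e_2),
\]
so orbital types cannot detect the order (\ref{no_order}). This is the new step, and the only place where modules are used. The other ingredients are classical, and we prove them in the form needed. They are Shelah's presentation theorem (see \cite[Chapter~4]{baldwin}), Morley's extraction of indiscernibles \cite{morley}, and the argument that many types yield an order. The last goes back to Erd\H{o}s and Makkai \cite{EM} and Shelah \cite[Chapter~I]{Sh300}, and is also used in \cite[Section~3]{PS}; see \cite{vasey} for its role in tame AECs.

Boney \cite{boney} showed that an AEC $\K$ is $\kappa$-local whenever $\kappa>\LS(\K)$ is strongly compact. So, as in \cite{PS}, one obtains:

\begin{corollary}
An AEC of modules with amalgamation is stable if there is a strongly compact cardinal above its L\"owenheim--Skolem number.
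\end{corollary}

\section{Preliminaries}

\begin{notation}
We write $\K=(\bK,\preccurlyeq)$ for an AEC, as defined in \cite[Definition~4.1]{baldwin}. An \emph{AEC of $R$-modules} is one whose members are $R$-modules, in the usual vocabulary $\{0,+,-\}\cup\{r\cdot{}:r\in R\}$. As usual, $\LS(\K)\geq|R|+\aleph_0$. A \emph{$\K$-embedding} $f:M\to N$ is an isomorphism from $M$ onto some $f(M)\preccurlyeq N$. In particular, every module automorphism of a member of $\bK$ is a $\K$-embedding. Tuples may be infinite, and they are added and mapped coordinatewise.
\end{notation}

\begin{definition}\label{def_types}
Consider triples $(\bar b,A,N)$ with $N\in\bK$, $A\subseteq N$ and $\bar b$ a tuple from $N$. Take the least equivalence relation which identifies $(\bar b,A,N)$ with $(f(\bar b),A,N')$ whenever $f:N\to N'$ is a $\K$-embedding fixing $A$ pointwise. The class of $(\bar b,A,N)$ is the \emph{orbital} (or \emph{Galois}) \emph{type} $\ortp(\bar b/A;N)$. When $A=\emptyset$ we write $\ortp(\bar b;N)$.
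\end{definition}

This agrees with \cite[Definition~2.2]{PS}: two triples have the same type exactly when a finite zigzag of such embeddings joins them.

\begin{definition}
For $M\preccurlyeq N$ let $\gS(M;N)=\{\ortp(c/M;N):c\in N\}$, and let $\gS(M)$ be the union of these sets over all $N\succcurlyeq M$.
\begin{enumerate}[(1)]
\item $\K$ is \emph{$\mu$-stable} if $|\gS(M)|\leq\mu$ for all $M\in\bK$ of size $\mu$.
\item $\K$ is \emph{almost $\mu$-stable} if $|\gS(M;N)|\leq\mu$ whenever $M\preccurlyeq N$ and $|M|=\mu$.
\item $\K$ is \emph{(almost) stable} if it is (almost) $\mu$-stable for arbitrarily large $\mu$.
\item $\K$ is \emph{$\kappa$-local} if, for all $M\in\bK$, any two distinct members of $\gS(M)$ have distinct restrictions to some $A\subseteq M$ with $|A|\leq\kappa$.
\end{enumerate}
\end{definition}

\begin{observation}\label{obs}
\begin{enumerate}[(1)]
\item An equality of orbital types is preserved if the same coordinates are deleted or permuted on both sides.
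\item If $\ortp(c\bar a;N)=\ortp(d\bar a;N)$ and $A\subseteq\mathrm{ran}(\bar a)$, then $\ortp(c/A;N)=\ortp(d/A;N)$.
\end{enumerate}
\end{observation}

\begin{proof}
For (1), use the same zigzag. For (2), replace the intermediate models of the zigzag by isomorphic copies in which the tuple corresponding to $\bar a$ is $\bar a$ itself. All the embeddings then fix $A$.
\end{proof}

Apart from compactness and Cantor's theorem on countable dense orders, we use two standard facts.

\begin{fact}[{\cite[Chapter~I, \S1]{Sh_book}}]\label{directed}
The union $M$ of a $\preccurlyeq$-directed family $(M_u)$ in $\bK$ belongs to $\bK$, and $M_u\preccurlyeq M$ for all $u$. If $M_u\preccurlyeq N$ for all $u$, then $M\preccurlyeq N$.
\end{fact}

\begin{fact}[Erd\H{o}s--Rado; see {\cite[Section~7.2]{CK}}]\label{ER}
Let $\lambda$ be infinite and $n<\omega$. If the $(n+1)$-element subsets of a set of size $\beth_n(\lambda)^+$ are coloured with at most $\lambda$ colours, then there is a homogeneous subset of size $\lambda^+$.
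\end{fact}

\section{Almost stability for local AECs of modules}

In this section we prove Theorem~\ref{stability_th}. Locality is not assumed until the last step.

\begin{hypothesis}
\begin{enumerate}[(1)]
\item $\K$ is an AEC of $R$-modules, $N\in\bK$ and $\kappa\geq\LS(\K)$.
\item $\xi=\beth_{(2^\kappa)^+}$, so $\xi$ is a strong limit cardinal of cofinality $(2^\kappa)^+$.
\end{enumerate}
\end{hypothesis}

The first two claims are the usual construction of Ehrenfeucht--Mostowski models.

\begin{claim}\label{skolem}
$N$ has an expansion $N^+$ by $\kappa$ functions such that $B\preccurlyeq N$ for (the reduct of) every substructure $B$ of $N^+$. Consequently, the tuples in $N^\kappa$ have at most $2^\kappa$ orbital types over $\emptyset$.
\end{claim}

\begin{proof}
For finite nonempty $u\subseteq N$ choose, by induction on $|u|$, a model $N_u\preccurlyeq N$ of size $\leq\kappa$ which contains $u$ and every $N_v$ with $\emptyset\neq v\subsetneq u$. By coherence, $N_v\preccurlyeq N_u$. Add functions $F_{n,\varepsilon}$ such that $(F_{n,\varepsilon}(x_1,\dots,x_n):\varepsilon<\kappa)$ lists $N_{\{x_1,\dots,x_n\}}$. A substructure $B$ of this expansion is the directed union of the $N_u$ with $u\subseteq B$, so $B\preccurlyeq N$ by \ref{directed}.

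Two tuples with the same quantifier-free type in $N^+$ correspond under an isomorphism of the substructures they generate, and so have the same orbital type. There are at most $2^\kappa$ quantifier-free types in $\kappa$ variables.
\end{proof}

\begin{claim}\label{EM_claim}
Let $\gamma<\kappa^+$ and $\bar a_i\in N^\gamma$ for $i<\xi$. There are $E\in\bK$, tuples $\bar e_q\in E^\gamma$ for $q\in\Q$, and an $R$-linear map $f_*:E\to E$ for each order embedding $f:\Q\to\Q$, such that:
\begin{enumerate}[(a)]
\item $f_*(\bar e_q)=\bar e_{f(q)}$ and $(f\circ g)_*=f_*\circ g_*$;
\item $\ortp(\bar e_1\bar e_2\bar e_3;E)=\ortp(\bar a_i\bar a_j\bar a_k;N)$ for some $i<j<k<\xi$.
\end{enumerate}
\end{claim}

\begin{proof}
Colour each finite set $\{i_1<\dots<i_n\}\subseteq\xi$ by the quantifier-free type of $\bar a_{i_1}\dots\bar a_{i_n}$ in $N^+$. There are at most $2^\kappa$ colours. We choose colours $p_1,p_2,\dots$ so that, for every $n<\omega$:
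\begin{enumerate}
\item[$(*)_n$] for each cardinal $\lambda<\xi$, there is a subset of $\xi$ of size $\lambda$ all of whose $m$-element subsets have colour $p_m$, for $1\leq m\leq n$.
\end{enumerate}
The condition $(*)_0$ is trivial. Assume $(*)_n$ and let $2^\kappa\leq\lambda<\xi$. Take a set as in $(*)_n$ of size $\beth_n(\lambda)^+<\xi$. By \ref{ER} it has a subset of size $\lambda$ whose $(n+1)$-element subsets all have the same colour. Since $\mathrm{cf}(\xi)>2^\kappa$, one colour $p_{n+1}$ arises in this way for unboundedly many $\lambda<\xi$. This gives $(*)_{n+1}$.

By compactness there is a structure $E^+$, generated by tuples $(\bar e_q:q\in\Q)$, in which $\bar e_{q_1}\dots\bar e_{q_n}$ realizes $p_n$ whenever $q_1<\dots<q_n$. Indeed, by $(*)_n$, the requirements on any $n$ rationals can be met in $N^+$. Let $E$ be the reduct of $E^+$ to the vocabulary of modules.

For finite nonempty $u\subseteq\Q$, let $E_u$ be the substructure of $E^+$ generated by the $\bar e_q$ with $q\in u$. It embeds in $N^+$, since $p_{|u|}$ is realized there. By \ref{skolem} and coherence, $E_u\in\bK$ and $E_v\preccurlyeq E_u$ for $v\subseteq u$. So $E\in\bK$ and $E_u\preccurlyeq E$, by \ref{directed}. If $\{i<j<k\}$ has colour $p_3$, then $\bar e_1\bar e_2\bar e_3\mapsto\bar a_i\bar a_j\bar a_k$ extends to a $\K$-embedding $E_{\{1,2,3\}}\to N$, which gives (b).

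Finally, if $f$ is an order embedding, then $\bar e_q\mapsto\bar e_{f(q)}$ preserves quantifier-free types, and so extends uniquely to an embedding $f_*:E^+\to E^+$. Uniqueness gives (a).
\end{proof}

We can now show that the order property fails.

\begin{mclaim}\label{no_order}
Let $\gamma<\kappa^+$ and $\bar a_i\in N^\gamma$ for $i<\xi$. Then, for some $i<j<k<\xi$,
\[
\ortp(\bar a_i\bar a_j;N)=\ortp(\bar a_k\bar a_j;N).
\]
\end{mclaim}

\begin{proof}
Take $E$ and $(\bar e_q:q\in\Q)$ from \ref{EM_claim}. By \ref{EM_claim}(b) and \ref{obs}(1), it is enough to show that $\ortp(\bar e_1\bar e_2;E)=\ortp(\bar e_3\bar e_2;E)$. This follows at once from:
\begin{enumerate}
\item[$(\star)$] for each $q\in\{1,3\}$, some automorphism of the module $E$ fixes $\bar e_2$ and sends $\bar e_q$ to $\bar e_1-\bar e_2+\bar e_3$.
\end{enumerate}
To prove $(\star)$, write $\{q,r\}=\{1,3\}$ and $J=[q-\frac12,q+\frac12]$. Let $g$ be an order automorphism of $\Q$ which is the identity outside $J$, with $g(q)>q$ if $r=3$ and $g(q)<q$ if $r=1$. The set $\Q\setminus J$ is a countable dense order without endpoints, and it contains $2$ and $r$. So there is an order isomorphism $s:\Q\to\Q\setminus J$ with
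\[
s(q)=2,\qquad s(g(q))=r.
\]
Define an $R$-linear map $E\to E$ by
\[
\nu=s_*(g_*-1).
\]
Since $g\circ s=s$, we have $(g_*-1)s_*=0$, and hence $\nu^2=0$. Thus $1+\nu$ is an automorphism of the module $E$, with inverse $1-\nu$. Also $\nu(\bar e_2)=\bar 0$, because $g(2)=2$, and $\nu(\bar e_q)=\bar e_r-\bar e_2$. So $1+\nu$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability_th}]
We prove (1). Let $M\preccurlyeq N$ with $|M|=\mu=\mu^{<\xi}$. Note that $\mu\geq\xi$, since $\mu\geq2^\sigma$ for all $\sigma<\xi$. Put $X=M^\kappa$, so that $|X|=\mu$. For $c\in N$ define a function $t_c$ on $X$ by
\[
t_c(\bar a)=\ortp(c\bar a;N).
\]
By \ref{skolem}, all these functions take values in one set $T$ of size $\leq2^\kappa$. By locality and \ref{obs}(2), $t_c=t_d$ implies $\ortp(c/M;N)=\ortp(d/M;N)$. So we suppose that there are more than $\mu$ functions $t_c$, and seek a contradiction.

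\begin{enumerate}
\item[$(\star_1)$] There is $C\subseteq N$ of size $\leq\mu$ such that, for all $c\in N$ and all $Y\subseteq X$ of size $<\xi$, some $d\in C$ satisfies $t_d\restriction Y=t_c\restriction Y$.
\end{enumerate}
Indeed, there are at most $\mu^{<\xi}=\mu$ partial functions from $X$ to $T$ of size $<\xi$. Choose one $d$ for each of them that is a restriction of some $t_c$.

\begin{enumerate}
\item[$(\star_2)$] There is $c\in N$ such that, for every $D\subseteq C$ of size $<\xi$, some $\bar a,\bar b\in X$ satisfy $t_c(\bar a)\neq t_c(\bar b)$ while $t_d(\bar a)=t_d(\bar b)$ for all $d\in D$.
\end{enumerate}
Indeed, if the condition fails for $c$ and $D$, then $t_c$ factors through the map $(t_d)_{d\in D}:X\to T^D$. For a given $D$, the number of such functions is at most $|T|^{|T|^{|D|}}<\xi\leq\mu$, and there are at most $\mu$ sets $D$. So the failures account for at most $\mu$ of the functions $t_c$.

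Fix $c$ as in $(\star_2)$. By induction on $j<\xi$, use $(\star_2)$ to choose $\bar a_j,\bar b_j\in X$, and then $(\star_1)$ to choose $d_j\in C$, so that:
\begin{enumerate}[(a)]
\item $t_c(\bar a_j)\neq t_c(\bar b_j)$, and $t_{d_i}(\bar a_j)=t_{d_i}(\bar b_j)$ for all $i<j$;
\item $t_{d_j}$ agrees with $t_c$ on $\{\bar a_i,\bar b_i:i\leq j\}$.
\end{enumerate}
Apply \ref{no_order} to the tuples $d_j\bar a_j\bar b_j$. By \ref{obs}(1), we get $i<j<k$ such that $t_{d_i}$ and $t_{d_k}$ agree at both $\bar a_j$ and $\bar b_j$. Then
\[
t_c(\bar a_j)=t_{d_k}(\bar a_j)=t_{d_i}(\bar a_j)=t_{d_i}(\bar b_j)=t_{d_k}(\bar b_j)=t_c(\bar b_j),
\]
contrary to (a).

We prove (2). Suppose that $|M|=\mu$ and that $\gS(M)$ has $\mu^+$ distinct members. Amalgamate models realizing them over $M$, one at a time, taking unions at limit stages. This gives a single $N\succcurlyeq M$ which realizes them all, contrary to (1).
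\end{proof}

\begin{remark}
The proof applies unchanged with $c,d\in N^\gamma$, for any $\gamma<\kappa^+$. So if $\K$ is $\kappa$-local for types of length $\gamma$, then the same bound holds for those types.
\end{remark}

\section{An unstable class of torsion-free abelian groups}

\begin{notation}
For a torsion-free abelian group $G$ and a prime $p$, let $G_p=p^\omega G=\bigcap_{n<\omega}p^nG$. If $H\pure G$, then $H_p=H\cap G_p$. We say that $G$ \emph{splits} if $G=G_2\oplus G_3$.
\end{notation}

\begin{proof}[Proof of Theorem~\ref{counterexample_th}]
Let $\bK$ be the class of torsion-free abelian groups $G$ such that $G_2=0$ or $G$ splits.

\begin{enumerate}
\item[$(\star_1)$] $(\bK,\pure)$ is an AEC with L\"owenheim--Skolem number $\aleph_0$.
\end{enumerate}
All axioms are inherited from torsion-free groups with purity, except for closure of $\bK$ under unions and the L\"owenheim--Skolem axiom. Let $G$ be the union of a pure chain $(G^i)$ in $\bK$, so that $G_p=\bigcup_iG^i_p$. If $G_2\neq0$, then $G^i_2\neq0$ for all large $i$. These $G^i$ split, and hence so does $G$.

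Now let $A\subseteq G\in\bK$. If $G_2=0$, let $H$ be the pure closure of $A$. Otherwise $G$ splits, and we let $H=H'\oplus H''$, where $H'\pure G_2$ and $H''\pure G_3$ are the pure closures of the two projections of $A$; then $H_2=H'$ and $H_3=H''$. In both cases $A\subseteq H\pure G$, $H\in\bK$ and $|H|\leq|A|+\aleph_0$.

\smallskip
Fix an infinite $\lambda$ and let $M=\bigoplus_{\alpha<\lambda}\Z x_\alpha$. Since $M_2=0$, we have $M\in\bK$. Consider a triple $(b,M,G)$ with $G\in\bK$ and $0\neq b\in G_2$. Then $G$ splits. Let $\pi:G\to G_2$ be the projection along $G_3$, and put
\[
I(G)=\{\alpha<\lambda:\pi(x_\alpha)\in5G\}.
\]

\begin{enumerate}
\item[$(\star_2)$] Both the condition $0\neq b\in G_2$ and, when it holds, the set $I(G)$ depend only on $\ortp(b/M;G)$.
\end{enumerate}
By \ref{def_types}, it suffices to consider a pure embedding $f:G\to G'$ between members of $\bK$ which fixes $M$. By purity, $0\neq b\in G_2$ if and only if $0\neq f(b)\in G'_2$. In that case both groups split, and $f$ commutes with the projections, since $f(G_p)\subseteq G'_p$. By purity again, $I(G)=I(G')$.

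\begin{enumerate}
\item[$(\star_3)$] For every $U\subseteq\lambda$ there is $G\in\bK$ with $M\pure G$, $G_2\neq0$ and $I(G)=U$.
\end{enumerate}
Let
\[
G=\bigoplus_{\alpha<\lambda}\Z[\tfrac12]\,y_\alpha\ \oplus\ \bigoplus_{\alpha<\lambda}\Z[\tfrac13]\,z_\alpha.
\]
The two displayed summands are $G_2$ and $G_3$, so $G\in\bK$. Identify $x_\alpha$ with $n_\alpha y_\alpha+z_\alpha$, where $n_\alpha=5$ for $\alpha\in U$ and $n_\alpha=1$ otherwise. If a rational combination $\sum q_\alpha x_\alpha$ lies in $G$, then each $q_\alpha$ lies in $\Z[\frac1{10}]\cap\Z[\frac13]=\Z$. Hence $M\pure G$. Finally, $\pi(x_\alpha)=n_\alpha y_\alpha$ belongs to $5G$ exactly when $\alpha\in U$.

\smallskip
By $(\star_2)$, the types $\ortp(y_0/M;G)$ obtained in $(\star_3)$ from different sets $U$ are different. So $|\gS(M)|\geq2^\lambda$, while $|M|=\lambda$.
\end{proof}

\end{document}
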